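\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[A short proof of the universal relations]{A short proof of the
universal relations for orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~R.~Yafaev proved that the amplitude and the phase in an oscillatory
asymptotic formula for orthonormal polynomials are tied to the spectral weight
by identities in which the recurrence coefficients do not appear. He used a
time-dependent evolution and the stationary phase method.

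We prove his theorem, under slightly weaker assumptions, by writing the
Parseval identity for a function with a double pole and letting the pole
approach the real axis. The argument requires one integration by parts, one
residue and dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $P_n(\lambda)$ be the orthonormal polynomials of a self-adjoint Jacobi
operator $J$ whose spectral measure has a positive continuous density
$\tau(\lambda)$ on an interval $\Lambda$. For many operators $J$ one has, as
$n\to\infty$ and locally uniformly on $\Lambda$,
\begin{equation}\label{eq:power}
P_n(\lambda)=2\kappa(\lambda)n^{-r}
\cos\big(\omega(\lambda)n^s+\Phi_n(\lambda)\big)+O(n^{-\delta}).
\end{equation}
Here $s>0$, $\delta>1/2$, $\kappa>0$, $\omega'>0$, and the correction to the
phase obeys $\Phi_n'=o(n^s)$, $\Phi_n''=O(n^s)$. D.~R.~Yafaev
\cite{YLag,Y} discovered that the coefficients of such a formula must satisfy
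\begin{equation}\label{eq:rel1}
\boxed{2r+s=1}
\end{equation}
and
\begin{equation}\label{eq:rel2}
\boxed{2\pi\tau(\lambda)\kappa^2(\lambda)=s\,\omega'(\lambda).}
\end{equation}
In his main result, Theorem~4.10 of \cite{Y}, the powers $n^{-r}$ and $n^s$ are
replaced by general sequences $v_n$ and $x_n$. The purpose of this note is to
give a short proof of that result. It is stated as Theorem~\ref{main}, and the
whole proof is contained in Sect.~3.1 and~3.2.

\subsection{Test functions with a double pole}

The proof in \cite{Y} describes the evolution $e^{-i\Theta(J)t}u$ as
$t\to\infty$ for an auxiliary function $\Theta$. One has to locate the
stationary points of phases depending on $n$ and $t$, and to apply the
stationary phase formula with a remainder uniform in $n$. Appendix~B of
\cite{Y} avoids this formula, but only when $x_n=o(n)$ and the $\Phi_n$ are
constants. We know of no other proof of the general theorem.

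Our argument takes place at a single point $\lambda_0\in\Lambda$. We apply the
Parseval identity to a function behaving like $(\lambda-\lambda_0-i\ve)^{-2}$
and let $\ve\to0$. On the scale $|\lambda-\lambda_0|\sim\ve$, $x_n\sim1/\ve$,
the correction $\Phi_n$ is asymptotically constant, and so the cosine becomes a
sum of two pure exponentials. The test function is analytic in a half-plane and
therefore annihilates one of them. The \emph{modulus} of what remains does not
involve $\Phi_n$ and is given by a residue. The Parseval identity then turns
into the required relation. No stationary points occur, and no asymptotic
formula for an integral has to be proved uniformly.

Several ideas are borrowed. As in \cite{Y}, we start from unitarity, discard a
square-summable remainder and regard the sum over $n$ as a Riemann sum.
Matching the distance $\ve$ to the real axis with a range of indices $n$ is the
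basic device of the subordinacy theory of D.~J.~Gilbert and D.~B.~Pearson
\cite{GP} and of S.~Jitomirskaya and Y.~Last \cite{JL}. Rescaling at one
spectral point also underlies the work of B.~Eichinger, M.~Luki\'c and
B.~Simanek \cite{ELS} on Christoffel--Darboux kernels. Finally, $(y-i)^{-2}$ is
known as a Cauchy wavelet, and analytic wavelets are a standard means of
separating the amplitude of a signal from its phase; see, e.g., \cite{Del}. No
result of these papers is used below.

\section{Jacobi operators and their polynomials}

\subsection{The Parseval identity}

Given $a_n>0$ and $b_n\in\R$ for $n\in\Z_+=\{0,1,\ldots\}$, put $a_{-1}=0$ and
let $J$ be any self-adjoint extension in $\ell^2(\Z_+)$ of the operator
\[
\{u_n\}\mapsto\{a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}\}
\]
defined on finitely supported sequences. Let $\rho$ be the spectral measure of
$J$ associated with the vector $(1,0,0,\ldots)$, and let $P_n$ be the
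orthonormal polynomials of $\rho$. It is classical (see \cite{Akh}) that they
form a basis of $L^2(\R;d\rho)$, that is,
\begin{equation}\label{eq:Pars}
\sum_{n=0}^\infty\Big|\int_\R fP_n\,d\rho\Big|^2=\int_\R|f|^2\,d\rho,
\qquad f\in L^2(\R;d\rho).
\end{equation}
We need nothing else from the theory of orthogonal polynomials.

\subsection{Classical and general polynomials}

The Jacobi polynomials satisfy \eqref{eq:power} with $r=0$, $s=1$, and the
Laguerre and Hermite polynomials do so with $r=1/4$, $s=1/2$; see Chapter~VIII
of G.~Szeg\H{o}'s book \cite{Sz}. Formulas with the same leading term, though
sometimes with weaker remainder estimates, go back to S.~Bernstein for regular
weights on $[-1,1]$ (Chapter~XII of \cite{Sz}) and to A.~M\'at\'e, P.~Nevai and
V.~Totik \cite{MNT} for recurrence coefficients of bounded variation. For
$a_n\to\infty$ we refer to \cite{YSurv}, where the universal relations are
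observed in the explicit formulas obtained. A fuller account of examples is
given in Sect.~2 of \cite{Y}.

\section{Proof of the universal relations}

We work in the following setting. The letters $C$ and $c$ stand for positive
constants independent of $n$, of $\ve$ and of the integration variables.

\begin{assumption}\label{ASY}
On an open interval $\Lambda$ we have $d\rho(\lambda)=\tau(\lambda)d\lambda$
and, for $n\geq n_0$,
\begin{equation}\label{eq:asy}
P_n(\lambda)=2\kappa(\lambda)v_n\cos\theta_n(\lambda)+R_n(\lambda),
\qquad \theta_n(\lambda)=\omega(\lambda)x_n+\Phi_n(\lambda).
\end{equation}
Here $v_n>0$, $x_n<x_{n+1}$ and $x_n\to\infty$. The functions $\tau,\kappa$ are
positive and continuous, the functions $\omega,\Phi_n$ are real and of class
$C^2$, and $\omega'>0$. Uniformly on each compact subinterval of $\Lambda$,
\begin{equation}\label{eq:hyp}
\Phi_n'(\lambda)=o(x_n),\qquad \Phi_n''(\lambda)=O(x_n),\qquad
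\sum_n|R_n(\lambda)|^2\leq C.
\end{equation}
\end{assumption}

\subsection{An oscillatory integral}

Fix a point of $\Lambda$. After adding a constant to $J$, we may suppose that
this point is $0$. Choose $\Delta=[-d,d]\subset\Lambda$ and then $N\geq n_0$ so
that
\begin{equation}\label{eq:theta}
\theta_n'(\lambda)\geq cx_n>0,\qquad|\theta_n''(\lambda)|\leq Cx_n,
\qquad\lambda\in\Delta,\quad n\geq N.
\end{equation}
For $0<\ve<1$, the function $k_\ve(\lambda)=\ve(\lambda-i\ve)^{-2}$ has modulus
$\ve(\lambda^2+\ve^2)^{-1}$ and satisfies
\begin{equation}\label{eq:k}
\int_\R|k_\ve|\,d\lambda=\pi,\qquad|k_\ve|\leq\ve^{-1},\qquad
|k_\ve'|\leq2\ve^{-1}|k_\ve|.
\end{equation}
For $n\geq N$, set
\[
G_n(\ve)=2\int_\Delta k_\ve(\lambda)\cos\theta_n(\lambda)\,d\lambda
=\int_{-d/\ve}^{d/\ve}\frac{2\cos\theta_n(\ve y)}{(y-i)^2}\,dy.
\]

\begin{lemma}\label{osc}
Let Assumption~\ref{ASY} hold. Then
\begin{equation}\label{eq:bound}
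|G_n(\ve)|\leq C(1+\ve x_n)^{-1}.
\end{equation}
If $\ve\to0$ and $n\to\infty$ in such a way that $\ve x_n\to\xi\in(0,\infty)$,
then
\begin{equation}\label{eq:lim}
|G_n(\ve)|\to2\pi\alpha e^{-\alpha}\qquad\text{where}\quad\alpha=\omega'(0)\xi.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:k} we have $|G_n(\ve)|\leq2\pi$. An integration by parts gives
\[
\frac12G_n(\ve)=\frac{k_\ve\sin\theta_n}{\theta_n'}\bigg|_{-d}^{d}
-\int_\Delta\Big(\frac{k_\ve'}{\theta_n'}
-\frac{k_\ve\theta_n''}{(\theta_n')^2}\Big)\sin\theta_n\,d\lambda,
\]
and every term on the right is bounded by $C(\ve x_n)^{-1}$ in view of
\eqref{eq:theta} and \eqref{eq:k}. This proves \eqref{eq:bound}.

Now let $\ve x_n\to\xi$. Since $\theta_n'/x_n\to\omega'$ uniformly on $\Delta$,
the mean value theorem shows that $\theta_n(\ve y)-\theta_n(0)\to\alpha y$ for
each fixed $y$. Hence
$\cos\theta_n(\ve y)-\cos(\theta_n(0)+\alpha y)\to0$, and dominated convergence
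with the majorant $4(1+y^2)^{-1}$ yields
\[
G_n(\ve)=e^{i\theta_n(0)}\int_\R\frac{e^{i\alpha y}\,dy}{(y-i)^2}
+e^{-i\theta_n(0)}\int_\R\frac{e^{-i\alpha y}\,dy}{(y-i)^2}+o(1).
\]
As $\alpha>0$, we close the contour in the upper half-plane for the first
integral and in the lower one for the second. The first equals
$-2\pi\alpha e^{-\alpha}$ and the second equals zero, which gives
\eqref{eq:lim}.
\end{proof}

\subsection{Main result}

We are ready to prove Yafaev's theorem.

\begin{theorem}\label{main}
Let Assumption~\ref{ASY} hold and let $x_{n+1}/x_n\to1$. Suppose that the
numbers
\[
\sigma_n=\frac{v_n^2}{x_{n+1}-x_n}
\]
have a limit $\sigma\in[0,\infty]$. Then $0<\sigma<\infty$ and
\begin{equation}\label{eq:main}
2\pi\sigma\tau(\lambda)\kappa^2(\lambda)=\omega'(\lambda),
\qquad\lambda\in\Lambda.
\end{equation}
\end{theorem}

\begin{proof}
It suffices to consider the point $\lambda=0$ fixed in Sect.~3.1.

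$1^0$ Let $f_\ve=\ve^{1/2}k_\ve/(\kappa\tau)$ on $\Delta$ and $f_\ve=0$
elsewhere. As $\ve\to0$,
\[
\int_\R|f_\ve|^2\,d\rho
=\int_{-d/\ve}^{d/\ve}\frac{dy}{\tau(\ve y)\kappa^2(\ve y)(1+y^2)^2}
\to\frac{\pi}{2\tau(0)\kappa^2(0)}.
\]
By \eqref{eq:asy}, the Fourier coefficients of $f_\ve$ with $n\geq N$ are
\[
\int_\R f_\ve P_n\,d\rho=\ve^{1/2}\big(v_nG_n(\ve)+r_n(\ve)\big),
\qquad r_n(\ve)=\int_\Delta k_\ve\kappa^{-1}R_n\,d\lambda.
\]
Those with $n<N$ are $O(\ve^{1/2})$ by \eqref{eq:k}. The Schwarz inequality,
\eqref{eq:hyp} and \eqref{eq:k} give
\[
\sum_{n\geq N}|r_n(\ve)|^2\leq
\pi\int_\Delta|k_\ve|\,\kappa^{-2}\sum_{n\geq N}|R_n|^2\,d\lambda\leq C.
\]
So the Parseval identity \eqref{eq:Pars} and the triangle inequality in
$\ell^2$ imply that
\begin{equation}\label{eq:sum}
\lim_{\ve\to0}\ \ve\sum_{n\geq N}v_n^2|G_n(\ve)|^2
=\frac{\pi}{2\tau(0)\kappa^2(0)}.
\end{equation}

$2^0$ The expression under the limit sign in \eqref{eq:sum} equals
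$\int_0^\infty H_\ve(\xi)\,d\xi$, where
\[
H_\ve(\xi)=\sigma_n|G_n(\ve)|^2\qquad\text{for}\quad
\ve x_n\leq\xi<\ve x_{n+1},\quad n\geq N,
\]
and $H_\ve(\xi)=0$ for $\xi<\ve x_N$. The index $n$ attached to $\xi$ in this
way satisfies
\begin{equation}\label{eq:ratio}
x_n/x_{n+1}<\ve x_n/\xi\leq1.
\end{equation}
If $\xi>0$ is fixed and $\ve\to0$, then $n\to\infty$ and therefore
$\ve x_n\to\xi$. By \eqref{eq:lim},
\[
H_\ve(\xi)\to4\pi^2\sigma\alpha^2e^{-2\alpha},\qquad\alpha=\omega'(0)\xi.
\]
Since the limit \eqref{eq:sum} is finite, Fatou's lemma excludes
$\sigma=\infty$. Thus the $\sigma_n$ are bounded, and \eqref{eq:bound} together
with \eqref{eq:ratio} gives $H_\ve(\xi)\leq C(1+\xi)^{-2}$. By dominated
convergence,
\[
\frac{\pi}{2\tau(0)\kappa^2(0)}
=\frac{4\pi^2\sigma}{\omega'(0)}\int_0^\infty\alpha^2e^{-2\alpha}\,d\alpha
=\frac{\pi^2\sigma}{\omega'(0)}.
\]
Hence $\sigma>0$, and \eqref{eq:main} holds at $\lambda=0$.
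\end{proof}

\begin{remark}
Theorem~\ref{main} contains Theorem~4.10 of \cite{Y}. The conclusion and the
conditions on $x_{n+1}/x_n$ and $\sigma_n$ are the same, while Assumption~4.4
of \cite{Y} asks for more than Assumption~\ref{ASY}. It requires in addition
that all the functions be smooth, that $\Phi_n''=o(x_n)$ and
$\Phi_n^{(j)}=O(x_n)$ for $j\geq3$, and that $\sum_nv_n^2x_n^{-2k}<\infty$ for
some $k>0$. (Remark~4.7 of \cite{Y} notes that fewer derivatives suffice when
$k=1$.)
\end{remark}

\subsection{Examples and comments}

We conclude by recovering Examples~4.12 and~4.13 of \cite{Y}. In both of them
Assumption~\ref{ASY} is supposed to hold with
\[
x_n=n^s(\ln n)^p,\qquad v_n=n^{-r}(\ln n)^q,
\]
so that $x_{n+1}/x_n\to1$.

\begin{example}
Let $s>0$. Then $\sigma_n\sim s^{-1}n^{1-s-2r}(\ln n)^{2q-p}$, and this
sequence always has a limit in $[0,\infty]$. By Theorem~\ref{main} the limit is
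neither $0$ nor $\infty$, which forces $2r+s=1$, $2q=p$ and $\sigma=1/s$. For
$p=q=0$ we obtain relations \eqref{eq:rel1} and \eqref{eq:rel2}.
\end{example}

\begin{example}
Let $s=0$ and $p>0$. Now $\sigma_n\sim p^{-1}n^{1-2r}(\ln n)^{2q-p+1}$, and the
same reasoning gives $r=1/2$, $2q=p-1$ and
$2\pi\tau(\lambda)\kappa^2(\lambda)=p\,\omega'(\lambda)$.
\end{example}

Let us finally comment on the order of the pole. For
$f(\lambda)=(\lambda-z)^{-1}$, identity \eqref{eq:Pars} is the classical
formula for the norm of the Weyl solution of the Jacobi equation. We took a
double pole because $(y-i)^{-2}$, unlike $(y-i)^{-1}$, is integrable on $\R$.
This is what allows dominated convergence to be used in Lemma~\ref{osc}.

\end{document}
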